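\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem*{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}
\newtheorem{notation}{\it Notation}
\newtheorem{definition}{\sc Definition}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oC}{\overline{C}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}

\title[Generators and syzygies of quasimodular forms]
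{Generators and syzygies of the ring of quasimodular forms for a cocompact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all the graded Betti numbers $\dim\Tor_p(\CM,\CM)_k$ of the ring
$\tM_*$ of quasimodular forms over an arbitrary discrete cocompact group
$\Gamma\subset\mathrm{PSL}(2,\RM)$. Their generating series is an explicit
rational function. It depends only on the signature of $\Gamma$ and on which of
the three cases of the Noether--Petri theorem the quotient curve falls into.
This gives the exact number of generators and of relations in every weight, and
extends to syzygies of all orders the theorem of Ouled Azaiez that the number of
new generators is eventually constant. We also describe every power of the ideal
of forms of positive weight by vanishing conditions at the elliptic points, and
we show that $\tM_*$ is never finitely presented as a differential algebra.
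\end{abstract}

\maketitle

\section{Introduction}

Over $\mathrm{PSL}(2,\ZM)$, the quasimodular forms of Kaneko and Zagier
\cite{KZ} make up the polynomial ring $\CM[E_2,E_4,E_6]$. Ouled Azaiez \cite{OA}
proved that over a cocompact group the ring $\tM_*$ is not finitely generated.
More precisely, let $I$ and $\tI$ be the ideals of modular and of quasimodular
forms of positive weight. Then $\tM_*$ needs $\epsilon=\dim I/(I\cap\tI^2)$ new
generators in every large even weight \cite[Theorem 5 and its corollary]{OA}.
That theorem does not evaluate $\epsilon$ or the weights in which the generators
first occur, and it does not treat the relations.

The contrast between cocompact and non-cocompact groups was taken up again by
Nagatomo, Sakai and Zagier \cite[\S12]{NSZ}, and differential systems attached
to triangle groups were studied by Bogo and Nikdelan \cite{BN}. For the finitely
generated subring $M_*$ of modular forms, presentations are known from the work
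of Wagreich \cite{W1,W2} and of Voight and Zureick-Brown \cite{VZB}. We know of
no earlier count of the relations or the higher syzygies of $\tM_*$.

We determine the graded spaces $\Tor^{\tM_*}_p(\CM,\CM)$ for every cocompact
group and every $p$. The theorem of \cite{OA} concerns $p=1$. In the second
section, we recall the facts about quasimodular forms that we use. In the third
and fourth sections, we study a filtration of $M_*$ defined by orders of
vanishing at the elliptic points. In the fifth section, we show that this
filtration describes all the powers of $\tI$ (Theorem \ref{th:powers}), and we
deduce the weights of the generators (Theorem \ref{th:gens}). For instance, if
the signature is $(g;e_1,\dots,e_r)$ with $g\ge1$, then
\[
\epsilon=2g-2+\sum(e_i-1)\qquad\text{or}\qquad\epsilon=g+\sum(e_i-1).
\]
The first value occurs when the quotient curve is elliptic or hyperelliptic, and
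the second otherwise.

The sixth section contains our principal result, Theorem \ref{th:main}, which
gives all the Betti numbers as the coefficients of one explicit rational
function. It implies that for large $n$ the part of weight $2n$ of $\Tor_p$ has
dimension a polynomial in $n$, with leading term $\epsilon^pn^{p-1}/(p-1)!$. In
the last section, we count the relations. In large weight $2n$ there are exactly
$\frac12\epsilon(\epsilon+(-1)^n)$ relations which do not follow from earlier
ones by multiplication and differentiation (Theorem \ref{th:rel}).

\section{Quasimodular forms and the depth filtration}

We fix a discrete cocompact subgroup $\Gamma\subset\mathrm{PSL}(2,\RM)$, acting
on the upper half plane $\mathcal H$.

\begin{definition}
A quasimodular form of weight $k$ and depth $\le p$ is a holomorphic function
$\phi$ on $\mathcal H$ for which there are holomorphic functions $\phi_j$ with
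\[
(cz+d)^{-k}\phi\Bigl(\frac{az+b}{cz+d}\Bigr)
=\sum_{j=0}^p\phi_j(z)\Bigl(\frac{c}{cz+d}\Bigr)^j
\quad\text{for all }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma.
\]
The modular forms are those of depth $0$.
\end{definition}

\begin{notation}
All weights are even, and we say that a form of weight $2n$ has \emph{degree}
$n$. We write $R=M_*$ and $A=\tM_*$, graded by the degree, so that $R_n=M_{2n}$
and $A_n=\tM_{2n}$. If $Q$ is a graded algebra, $Q_+$ is its part of positive
degree. Thus $I=R_+$ and $\tI=A_+$. We put $D=d/dz$ and $\delta\phi=\phi_1$.
\end{notation}

We use the following results of \cite[\S\S3--4]{OA}. The operators $D$ and
$\delta$ are derivations of $A$ of degrees $1$ and $-1$, and $[\delta,D]$ is
multiplication by the weight. The forms of depth $\le p$ are those killed by
$\delta^{p+1}$. Since $\Gamma$ is cocompact,
\begin{equation}\label{eq:additive}
\tM_2=M_2\qquad\text{and}\qquad A=\CM\oplus\bigoplus_{j\ge0}D^jI.
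\end{equation}
In particular $\tI$ and its powers are stable under $D$ and $\delta$.

For $f\in M_k$ with $k>0$ we put $f^{[j]}=D^jf/\bigl(k(k+1)\cdots(k+j-1)\bigr)$,
and we extend this notation linearly to $I$. The commutation rule gives
$\delta f^{[j]}=jf^{[j-1]}$.

\begin{definition}
For a graded algebra $Q=\CM\oplus Q_+$, we denote by $B(Q)$ the subalgebra
$\CM\oplus Q_+[t]$ of $Q[t]$, where $t$ has degree $1$.
\end{definition}

\begin{lemma}\label{lem:depth}
{\rm(i)} A graded subspace $W\subset\tI$ which is stable under $D$ and $\delta$
is equal to $\bigoplus_jD^j(W\cap I)$.

{\rm(ii)} The graded ring of $A$ for the depth filtration is $B(R)$.
\end{lemma}

\begin{proof}
If $\phi=\sum_{j\le p}f_j^{[j]}$ with $f_j\in I$, then $\delta^p\phi=p!f_p$.
This gives (i) by induction on $p$. The isomorphism in (ii) sends a form $\phi$
of depth $\le p$ to $(\delta^p\phi)t^p/p!$. It is multiplicative by the Leibniz
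rule.
\end{proof}

\section{The filtration by orders at the elliptic points}

Let $(g;e_1,\dots,e_r)$ be the signature of $\Gamma$, and let
$X=\mathcal H/\Gamma$. Let $z_i\in\mathcal H$ represent the elliptic orbit of
order $e_i$, and let $p_i$ be its image in $X$. We write $K$ for a canonical
divisor of $X$ and put $L=K+p_1+\dots+p_r$. For $\phi\in A_n$ we define
\[
v_i(\phi)=\frac{n+\ord_{z_i}\phi}{e_i}.
\]
Then $v_i(\phi\psi)=v_i(\phi)+v_i(\psi)$ and $v_i(D\phi)\ge v_i(\phi)$. The map
$f\mapsto f\,dz^n$ gives the classical identification
\begin{equation}\label{eq:sections}
R_n=H^0\Bigl(X,\;nL-\sum_i\lceil n/e_i\rceil p_i\Bigr),
\end{equation}
and $v_i(f)$ is the order of $f$ at $p_i$ as a section of $nL$. So $v_i\ge1$ on
the homogeneous elements of $I$, and by \eqref{eq:additive} also on those of
$\tI$. The ring $R$ is a finitely generated normal domain of dimension $2$. It
is Gorenstein, with canonical module $R(1)$; see \cite[\S2]{Wat}.

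\begin{notation}\label{not:a}
Let $a$ be the least positive integer with $R_a\ne0$, and let $\mu=\dim R_a$.
By \eqref{eq:sections} their values are as follows, where
$e_1\le e_2\le e_3$ in the last three lines.
\[
\begin{array}{l|c|c|c}
\text{signature}&a&\mu&(b_i)\\ \hline
g\ge1&1&g&(1,\dots,1)\\
g=0,\ r\ge4&2&r-3&(2,\dots,2)\\
g=0,\ r=3,\ e_1\ge3&3&1&(3,3,3)\\
g=0,\ r=3,\ e_1=2,\ e_2\ge4&4&1&(2,4,4)\\
g=0,\ r=3,\ e_1=2,\ e_2=3&6&1&(2,3,6)
\end{array}
\]
Here $b_i=\min(e_i,a)$. We call the index $i$ \emph{large} if $e_i>a$, and we put
\[
\sigma=\sum_{i\text{ large}}(e_i-a),\qquad d=2\mu-2+\sigma.
\]
\end{notation}

\begin{definition}\label{def:type}
The group $\Gamma$ is of \emph{type $0$} if $g\le1$ or $X$ is hyperelliptic. It
is of \emph{type $1$} if it is not of type $0$ and $X$ is trigonal or a smooth
plane quintic; this includes the plane quartics. Otherwise it is of
\emph{type $2$}.
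\end{definition}

In types $1$ and $2$ we have $a=1$, and the canonical ring
$C=\bigoplus_mH^0(X,mK)$ is generated by $C_1=R_1$, by Max Noether's theorem
\cite[III.2]{ACGH}.

For positive integers $n$ and $c_i$, the inequality
$\lceil n/c\rceil\le1+(n-1)/c$ gives
\begin{equation}\label{eq:degree}
\deg\Bigl(nL-\sum_i\lceil n/c_i\rceil p_i\Bigr)
\ge2g-2+(n-1)\Bigl(2g-2+\sum_i(1-1/c_i)\Bigr),
\end{equation}
with equality only if every $c_i$ divides $n-1$. For $c_i=e_i$ the last factor
is positive, since $\Gamma$ is Fuchsian. For $c_i=b_i$ it is nonnegative, and it
vanishes exactly when $\mu=1$. It follows that $d\ge1$.

We put $\Lambda_n=nL-\sum\lceil n/b_i\rceil p_i$. The least common multiple of
the $b_i$ is $a$, so $\Lambda_{n+a}=\Lambda_n+\Lambda_a$. We have
$R_a=H^0(\Lambda_a)$. The system $|\Lambda_a|$ has no base point, because
$\Lambda_a=K$ if $g\ge1$ and $\deg\Lambda_a=\mu-1$ if $g=0$.

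\begin{definition}\label{def:F}
We put $F^0=R$. For $m\ge1$ we define $F^m=\bigoplus_nF^m_n$ by
\[
F^m_n=\begin{cases}
0&\text{if }n<ma,\\
R_a^m&\text{if }n=ma,\\
\{f\in R_n:\ v_i(f)\ge m\text{ for all }i\}&\text{if }n>ma,
\end{cases}
\]
where $R_a^m$ is the span of the products of $m$ elements of $R_a$.
\end{definition}

This is a decreasing filtration with $F^1=I$ and $F^mF^{m'}\subset F^{m+m'}$.
The ideal $\tI$ begins in degree $a$ with $A_a=R_a$, and $v_i\ge1$ on it.
Therefore
\begin{equation}\label{eq:easy}
I\cap\tI^m\subset F^m.
\end{equation}
We denote by $S=\bigoplus_mS_m$ the associated graded ring, with
$S_m=F^m/F^{m+1}=\bigoplus_nS_{m,n}$, and we put
$h_m(q)=\sum_n\dim S_{m,n}\,q^n$.

Let $i$ be large. For $f\in F^m_n$ we put $\rho_i(f)=c\,\tau^{n-ma}$, where $c$
is the coefficient of $(z-z_i)^{me_i-n}$ in $f$. This defines linear maps
$\rho_i$ from $S_m$ to the space $\CM[\tau]_{\le m(e_i-a)}$ of polynomials of
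degree at most $m(e_i-a)$. They are compatible with products.

\begin{proposition}\label{pr:hilbert}
Let $m\ge1$.

{\rm(i)} If $n>(m+1)a$, the maps $\rho_i$ identify $S_{m,n}$ with
$\bigoplus_{i:\,n\le me_i}\CM\tau^{n-ma}$. In types $1$ and $2$ this holds for
all $n>m$.

{\rm(ii)} We have
$h_m(q)=c_m(q)+\sum_{i\text{ large}}(q^{ma+1}+\dots+q^{me_i})$, where
\[
c_m(q)=\begin{cases}
\bigl(m(\mu-1)+1\bigr)q^{ma}+\bigl(m(\mu-1)-1\bigr)q^{ma+1}&\text{in type }0,\\
h^0(mK)\,q^m&\text{in types }1,2.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $n>ma$ we have $F^m_n=H^0(\Lambda_{n,m})$, with
\[
\Lambda_{n,m}=nL-\sum_i\max(m,\lceil n/e_i\rceil)\,p_i.
\]
Each maximum is at most $\lceil n/b_i\rceil$, and it is smaller if it equals
$m$. If some maximum equals $m$, we thus get
$\deg\Lambda_{n,m}>\deg\Lambda_n\ge2g-2$. If none does, then
$\deg\Lambda_{n,m}>2g-2$ by \eqref{eq:degree} with $c_i=e_i$. In both cases
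$H^1(\Lambda_{n,m})=0$.

Let $E$ be the sum of the $p_i$ with $n\le me_i$; only large indices occur in
it. If $n>(m+1)a$, then $\Lambda_{n,m}=\Lambda_{n,m+1}+E$, which proves the
first part of (i). If $ma<n\le(m+1)a$, then $\Lambda_{n,m}=\Lambda_n+E$. In
types $1$ and $2$ we have $F^{m+1}_{m+1}=H^0((m+1)K)$ and $H^1((m+1)K)=0$, which
proves the second part of (i). This also gives (ii) in these types.

In type $0$ we have $\mu_m:=\dim R_a^m=m(\mu-1)+1$. The terms $\deg E$ account
for the sum over the large indices in (ii). By Riemann--Roch, what remains is
\[
\mu_mq^{ma}+\sum_{j=1}^a\chi(\Lambda_{ma+j})q^{ma+j}-\mu_{m+1}q^{(m+1)a}.
\]
If $g\ge1$, then $a=1$ and $\chi(\Lambda_{m+1})=(2m+1)(\mu-1)$. If $g=0$, then
$\deg\Lambda_1=-2$ and $\deg\Lambda_a=\mu-1$; for $1<j<a$, which forces $\mu=1$,
the table gives $\deg\Lambda_j=-1$. In both cases we find $c_m(q)$.
\end{proof}

Setting $q=1$, we obtain
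\begin{equation}\label{eq:dims}
\begin{array}{ll}
\dim S_m=md\quad(m\ge1)&\text{in type }0,\\[2pt]
\dim S_m=h^0(mK)+m\sigma\quad(m\ge0)&\text{in types }1,2.
\end{array}
\end{equation}

\begin{remark}
The filtration $F$ is modelled on the filtration of a surface singularity by the
multiples of its fundamental cycle, as in Laufer's work \cite{Lau}. We do not
need a resolution of $\operatorname{Spec}R$ in what follows.
\end{remark}

\section{Systems of parameters and their Wronskian}

In this section we suppose that $d\ge2$. We fix two general elements $x,y$ of
the sum of the spaces $R_n$ with $a\le n\le\max(a,e_1,\dots,e_r)$. They are not
homogeneous unless $\sigma=0$. We write $x_a,y_a$ for their components of degree
$a$, and we use the letters $x,y$ also for their classes in $S_1$.

\begin{proposition}\label{pr:param}
The element $x$ is not a zero divisor in $S$, and $S/(x,y)$ has finite
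dimension.
\end{proposition}

\begin{proof}
Since $|\Lambda_a|$ has no base point, the sections $x_a,y_a$ have no common
zero, and $v_i(x_a)=1$ for all large $i$.

By looking at components of lowest degree, we see that it suffices to prove the
first assertion for $x_a$. Let $f\in F^m_n$ be nonzero with $x_af\in F^{m+2}$.
Then $n\ge(m+1)a$, and $v_i(f)\ge m+1$ for large $i$. The same inequality holds
for the other $i$, as $v_i(f)\ge n/e_i$. If $n>(m+1)a$, this says that
$f\in F^{m+1}$. If $n=(m+1)a$, it says that $f\in H^0((m+1)\Lambda_a)$. This
space is $R_a^{m+1}$ unless $X$ is hyperelliptic of genus $\ge2$. In that case
$R_1^l$ is the eigenspace of the hyperelliptic involution on $H^0(lK)$ for the
eigenvalue $(-1)^l$, so $x_1f\in R_1^{m+2}$ again gives $f\in R_1^{m+1}$.

For the second assertion, let $i$ be large and take $n=e_i$. Then
\[
\deg\Lambda_{n,1}=\deg\Lambda_n+\sum_{l\text{ large}}
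\bigl(\lceil n/a\rceil-\lceil n/e_l\rceil\bigr).
\]
The terms of the sum are nonnegative, and the term $l=i$ is positive. Suppose
that this degree is less than $2g$. Then $\deg\Lambda_n=2g-2$ and the sum is
$1$. By \eqref{eq:degree} we get $\mu=1$ and $a\mid n-1$, and
$\lceil n/a\rceil=2$ gives $n=a+1$. Every large $l$ then contributes $1$ to the
sum, so $\sigma=1$ and $d=1$, which is excluded. Hence $|\Lambda_{n,1}|$ has no
base point, and $\rho_i(S_1)$ contains $\tau^{e_i-a}$ as well as $1$. As $x$ and
$y$ are general, $\rho_i(x)$ and $\rho_i(y)$ are coprime polynomials of degree
$e_i-a$.

Consider the ideals $T^j=\bigoplus_{n\ge ma+j}S_{m,n}$ of $S$. By Proposition
\ref{pr:hilbert}(i),
\[
T^{a+1}\cap S_m\simeq\bigoplus_{i\text{ large}}
\tau^{a+1}\CM[\tau]_{\le m(e_i-a)-a-1}.
\]
Two coprime polynomials $U,V$ of degree $b$ satisfy
$U\CM[\tau]_{\le l}+V\CM[\tau]_{\le l}=\CM[\tau]_{\le l+b}$ for $l\ge b-1$. So
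$T^{a+1}/(x,y)T^{a+1}$ has finite dimension.

For $0\le j\le a$, the elements $x,y$ act on $T^j/T^{j+1}$ as $x_a,y_a$, and
this module is a subquotient of $\bigoplus_mH^0(m\Lambda_a+jL)$. The latter is
finitely generated over $\CM[x_a,y_a]$, because either $\Lambda_a$ is trivial or
$(x_a:y_a)$ is a finite map $X\to\PM^1$. Since $T^0=S$, the assertion follows.
\end{proof}

As $\dim S_m$ is unbounded, $x$ and $y$ are linearly independent in $S_1$. Let
$\hR=\prod_nR_n$ be the completion of $R$ at $I$. It is a Gorenstein local
domain of dimension $2$. We put $\hF^m=\prod_nF^m_n$, $\fq=(x,y)\hR$ and
$\oR=\hR/\fq$. The independence of $x,y$ gives $\fq\cap\hF^2=\fq\hF^1$.

The next formula is a form of a lemma of Huneke \cite{Hun}.

\begin{lemma}\label{lem:length}
The pair $x,y$ is a regular sequence in $\hR$, we have $\dim_\CM\oR=d$, and
\[
\dim\hF^{m+1}/\fq\hF^m=d+\dim S_{m-1}-\dim S_m\qquad(m\ge1).
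\]
\end{lemma}

\begin{proof}
By Proposition \ref{pr:param}, $\hF^{m+1}=\fq\hF^m+\hF^{m+2}$ for all large $m$.
Iterating, and using that ideals of $\hR$ are closed, we get
$\hF^{m+1}=\fq\hF^m$ for large $m$. So $x,y$ is a system of parameters, and
hence a regular sequence. The Koszul complex
$0\to\hR\to\hR^2\to\fq\to0$ is therefore exact. Since $x$ is not a zero divisor
in $S$, its subcomplex
\[
0\longrightarrow\hF^{m-1}\longrightarrow\hF^m\oplus\hF^m
\longrightarrow\fq\hF^m\longrightarrow0
\]
is exact too. Thus
$\dim\fq/\fq\hF^m=2\dim\hR/\hF^m-\dim\hR/\hF^{m-1}$. This gives the formula with
$\dim\oR$ in place of $d$. For large $m$ its left side is zero, and
\eqref{eq:dims} shows that $\dim\oR=d$.
\end{proof}

\begin{definition}
The \emph{Wronskian} of $x$ and $y$ is $\omega=xy^{[1]}-yx^{[1]}$.
\end{definition}

We have $\delta\omega=0$, so $\omega\in I\cap\tI^2\subset F^2$. The following
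consequence of the equality $\tM_2=M_2$ is the key to the structure of $A$.

\begin{proposition}\label{pr:wronskian}
The Wronskian $\omega$ does not belong to $\fq$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the $R$-module of quasimodular forms of depth $\le1$. It is
an extension of $I$ by $R$, so it is finitely generated. By \eqref{eq:sections}
there are homogeneous $f_1,f_2\in I$ without common zero in $\mathcal H$. If
$f_1\phi=f_2\psi$ with $\phi,\psi\in\mathcal E$ homogeneous, then the functions
$\phi/f_2=\psi/f_1$ and $\delta\phi/f_2=\delta\psi/f_1$ are holomorphic, so
$\psi/f_1\in\mathcal E$. Thus $f_1,f_2$ is a regular sequence on $\mathcal E$.
The completion $\widehat{\mathcal E}=\prod_n\mathcal E_n$ is therefore a maximal
Cohen--Macaulay $\hR$-module, and $x,y$ is a regular sequence on it.

Suppose that $\omega=\alpha y-\beta x$ with $\alpha,\beta\in\hR$. Then
$x(y^{[1]}+\beta)=y(x^{[1]}+\alpha)$, so $x^{[1]}+\alpha=x\theta$ for some
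$\theta\in\widehat{\mathcal E}$. Applying $\delta$ gives $\delta\theta=1$. The
component of weight $2$ of $\theta$ is then not modular, contrary to
\eqref{eq:additive}.
\end{proof}

In types $1$ and $2$ we put $\oC=C/(x_1,y_1)$. This is a graded Gorenstein ring
with Hilbert function $(1,g-2,g-2,1)$. We put $C'=\oC/\oC_3$.

\begin{proposition}\label{pr:reduction}
{\rm(i)} In type $0$, we have $\hF^2=\fq\hF^1\oplus\CM\omega$ and
$\hF^{m+1}=\fq\hF^m$ for $m\ge2$.

{\rm(ii)} In types $1$ and $2$, we have $F^m=I^m$ for all $m$. The socle of
$\oR$ is $I^3\oR$. The ring $\oR/\soc\oR$ is the fibre product over $\CM$ of
$C'$ and of an algebra $\CM\oplus V$ with $V^2=0$ and $\dim V=\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:length} and \eqref{eq:dims}, the dimensions of
$\hF^{m+1}/\fq\hF^m$ for $m=1,2,3,\dots$ are $1,0,0,\dots$ in type $0$, and
$g-1,1,0,0,\dots$ in the other types. So (i) follows from Proposition
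\ref{pr:wronskian}.

For (ii), let $\overline F^m$ be the image of $\hF^m$ in $\oR$. Then
$\dim\overline F^2=g-1\ge2$, $\dim\overline F^3\le1$ and $\overline F^4=0$. The
socle of the Gorenstein ring $\oR$ has dimension $1$, so it does not contain
$\overline F^2$. Hence $\overline F^3$ is nonzero and is the socle.

Taking the component of degree $m$ gives a map $\hF^m\to\oC_m$. It kills
$\fq\hF^{m-1}+\hF^{m+1}$, and it is already surjective on $R_1^m$. By comparing
dimensions, we see that it induces isomorphisms
$\overline F^2/\overline F^3\simeq\oC_2$ and $\hF^3/\fq\hF^2\simeq\oC_3$. So
\[
\hF^2=\fq\hF^1+R_1^2+\hF^3,\qquad\hF^3=\fq\hF^2+R_1^3,\qquad
\hF^{m+1}=\fq\hF^m\quad(m\ge3).
\]
These equalities give $\hF^m=I^m\hR$ successively for $m=2,3,\dots$, and hence
$F^m=I^m$.

A local $\CM$-algebra with residue field $\CM$ whose maximal ideal has cube zero
is isomorphic to its associated graded ring. For $\oR/\soc\oR$, that ring is
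$\CM\oplus S_1/\langle x,y\rangle\oplus\oC_2$. Its multiplication factors
through the surjection $S_1/\langle x,y\rangle\to\oC_1$, whose kernel $V$ has
dimension $\sigma$.
\end{proof}

\section{Generators of rings of quasimodular forms}

We no longer suppose that $d\ge2$.

\begin{theorem}\label{th:powers}
Let $\Gamma\subset\mathrm{PSL}(2,\RM)$ be discrete and cocompact. For every
$m\ge1$,
\[
\tI^m=\bigoplus_{j\ge0}D^jF^m.
\]
In particular, a modular form of weight $k>2ma$ is a sum of products of $m$
quasimodular forms of positive weight if and only if it vanishes to order at
least $me_i-k/2$ at each elliptic point $z_i$.
\end{theorem}

\begin{proof}
Put $J_m=I\cap\tI^m$. By Lemma \ref{lem:depth} and \eqref{eq:easy}, we have
$\tI^m=\bigoplus_jD^jJ_m$ with $J_m\subset F^m$. The $J_m$ are graded ideals of
$R$, with $J_1=I$ and $IJ_m\subset J_{m+1}$. If $d\ge2$, we also have
$\omega\in J_2$. Proposition \ref{pr:reduction} then gives
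$\hF^m\subset J_m\hR$ by induction on $m$, and so $F^m=J_m$.

Suppose that $d=1$, so that $\mu=\sigma=1$. There is one large index $i$, with
$e_i=a+1$. Let $f$ span $R_a$. Since $v_i(f)=1$, the form $f$ has a simple zero
at $z_i$. We claim that the monomials
\begin{equation}\label{eq:monomials}
f^\alpha(f^{[1]})^\beta,\qquad f^\alpha(f^{[1]})^\beta f^{[l]}
\qquad(\alpha,\beta\ge0,\ l\ge2)
\end{equation}
are linearly independent. Consider the ring homomorphism $A\to\CM[w,t]$ which
sends $\phi\in A_n$ to $\sum_j(\delta^j\phi)(z_i)\,w^{n-j}t^j/j!$. It sends $f$
to $0$, $f^{[1]}$ to a nonzero multiple of $w^{a+1}$, and $f^{[l]}$ to a
polynomial of degree exactly $l-1$ in $t$. So the monomials with $\alpha=0$ have
independent images. Dividing a supposed relation by the largest possible power
of $f$ proves the claim.

The monomials \eqref{eq:monomials} with exactly $m\ge1$ factors are counted,
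according to their degree, by
\[
q^{ma}\Bigl(\sum_{j=0}^mq^j+\frac{q^2}{1-q}\sum_{j=0}^{m-1}q^j\Bigr)
=\frac{q^{ma}}{1-q}\Bigl(1+\sum_{j=2}^mq^j\Bigr)=\frac{h_m(q)}{1-q}.
\]
Those with at least $m$ factors lie in $\tI^m\subset\bigoplus_jD^jF^m$, and by
this count they form a basis of the larger space. So the two spaces are equal.
\end{proof}

\begin{theorem}\label{th:gens}
Let $\Gamma\subset\mathrm{PSL}(2,\RM)$ be discrete and cocompact. The number of
generators of weight $2n$ in a minimal homogeneous generating set of $\tM_*$ is
the coefficient of $q^n$ in $h_1(q)/(1-q)$, where
\[
h_1(q)=\sum_{e_i>a}(q^{a+1}+\dots+q^{e_i})+
\begin{cases}
\mu q^a+(\mu-2)q^{a+1}&\text{in type }0,\\
gq&\text{in types }1,2.
\end{cases}
\]
The polynomial $h_1$ is the Hilbert series of $I/(I\cap\tI^2)$, and
\[
\epsilon=\begin{cases}
g+\sum(e_i-1)&\text{in types $1$ and $2$},\\
2g-2+\sum(e_i-1)&\text{in type $0$ with }g\ge1,\\
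\sum e_i-8,\ \sum e_i-9,\ \sum e_i-10,\ \sum e_i-11
&\text{if $g=0$ and }a=2,3,4,6.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:powers}, $I/(I\cap\tI^2)=S_1$ and
$\tI/\tI^2=\bigoplus_jD^jS_1$. We apply Proposition \ref{pr:hilbert}.
\end{proof}

Since $\tI/(\tI^2+D\tI)=S_1$, the number $\epsilon$ is also the least number of
generators of $\tM_*$ as a differential algebra.

\begin{corollary}
The ring $\tM_*$ is generated by one form and its derivatives exactly for the
five signatures
\[
(0;2,3,7),\quad(0;2,4,5),\quad(0;3,3,4),\quad(0;2,2,2,3),\quad(1;2).
\]
We have $\epsilon=2$ exactly for the eleven signatures
\begin{gather*}
(0;2,3,8),\ (0;2,4,6),\ (0;2,5,5),\ (0;3,3,5),\ (0;3,4,4),\ (0;2,2,2,4),\\
(0;2,2,3,3),\ (0;2,2,2,2,2),\ (1;3),\ (1;2,2),\ (2;-).
\end{gather*}
The equality $I\cap\tI^2=I^2$ fails for these sixteen signatures and holds for
all others.
\end{corollary}

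\begin{proof}
In types $1$ and $2$ we have $\epsilon\ge3$ and $F^2=I^2$. In type $0$ we have
$\epsilon=d$, and the two lists correspond to $(\mu,\sigma)=(1,1)$ and to
$(\mu,\sigma)=(1,2),(2,0)$. If $d\ge3$, the Gorenstein ring $\oR$ has length at
least $3$, so $I^2\oR\ne0$. Proposition \ref{pr:reduction}(i) then gives
$F^2=I^2$. If $d\le2$ and $F^2=I^2$, then $R$ is a polynomial ring in two
variables. This is impossible, because its canonical module is $R(1)$.
\end{proof}

\begin{remark}
Outside the sixteen signatures, $h_1$ therefore also counts the generators of
$M_*$. That count is due to Wagreich and to Voight and Zureick-Brown
\cite{W1,W2,VZB}. What Theorem \ref{th:gens} adds in these cases is that no such
generator becomes decomposable when derivatives are allowed.
\end{remark}

\section{The Poincar\'e series of rings of quasimodular forms}

For a graded algebra $Q=\CM\oplus Q_+$ with components of finite dimension, the
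Poincar\'e series is
\[
P_Q(s,q)=\sum_{p,n}\dim\Tor^Q_p(\CM,\CM)_n\,s^pq^n.
\]
Its coefficients are the Betti numbers of the minimal free resolution of $\CM$
over $Q$.

\begin{theorem}\label{th:main}
Let $\Gamma\subset\mathrm{PSL}(2,\RM)$ be discrete and cocompact, of signature
$(g;e_1,\dots,e_r)$, and let $a,\mu$ be as in Notation \ref{not:a}. Then, with
$q^n$ recording the weight $2n$,
\[
P_{\tM_*}(s,q)=\frac{1-q}{\Phi-q},\qquad
\Phi=\frac{N}{(1+sq^a)^2}
-\sum_{e_i>a}\frac{s\,(q^{a+1}+\dots+q^{e_i})}{(1+sq^a)(1+sq^{e_i})},
\]
where, with the types of Definition \ref{def:type},
\[
N=\begin{cases}
1-(\mu-2)\,sq^a(1+q)+s^2q^{2a+1}&\text{in type }0,\\[4pt]
1-(g-2)\,sq\,\dfrac{1+sq^2}{1+sq}+s^2q^3&\text{in type }1,\\[8pt]
1-(g-2)\,sq+(g-2)\,s^2q^2-s^3q^3&\text{in type }2.
\end{cases}
\]
\end{theorem}

We write $\Phi=\sum_m\Phi_m(q)(-s)^m$. The $\Phi_m$ are polynomials, and
$\Phi_0=1$. Summing the geometric series in Proposition \ref{pr:hilbert}(ii), we
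find
\begin{equation}\label{eq:Phi}
\begin{array}{ll}
\Phi_m=h_m\ \text{ for all }m&\text{in types $0$ and $2$},\\[2pt]
\Phi_1=h_1,\quad\Phi_2=h_2-(g-3)q^3&\text{in type }1.
\end{array}
\end{equation}

The proof of the theorem uses five standard facts and two lemmas. A general
reference for the facts is \cite{Avr}. We abbreviate $\Tor^Q(\CM,\CM)$ and
$\Ext_Q(\CM,\CM)$ to $\Tor^Q$ and $\Ext_Q$. Facts (H2), (H3) and (H5) hold also
for Noetherian local rings, without the variable $q$.

\smallskip
(H1) The space $\Tor^Q$ is the homology of the bar complex
$\bigoplus_pQ_+^{\otimes p}$, which has finite dimension in each degree. A
multiplicative filtration of $Q$ by graded subspaces, finite in each degree,
gives a spectral sequence $\Tor^{\gr Q}\Rightarrow\Tor^Q$. So
$P_Q\le P_{\gr Q}$ coefficientwise, with equality if and only if it degenerates.
Take $G_m=Q_+^m/Q_+^{m+1}$, and suppose that $G=\bigoplus G_m$ is Koszul, that
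is, $\Tor^G_p$ is concentrated in $m=p$. The differentials lower $p$ and raise
$m$, so they vanish. Euler characteristics then give
$1/P_Q=\sum_{m,n}\dim G_{m,n}(-s)^mq^n$.

(H2) Let $x\in Q_n$ be a non zero divisor with $x\notin Q_+^2$, $n>0$. Then
$\Ext_Q$ is a free module over $\Ext_{Q/(x)}$, with a basis formed by $1$ and a
class in $\Ext^1_Q$. In particular $P_Q=(1+sq^n)P_{Q/(x)}$. No Noetherian
hypothesis is needed: the change of rings spectral sequence has two rows, each
free of rank one over $\Ext_{Q/(x)}$, and the generator of the second row
survives because $x\notin Q_+^2$.

(H3) If $Q$ is the fibre product of $Q'$ and $Q''$ over $\CM$, then
$1/P_Q=1/P_{Q'}+1/P_{Q''}-1$ \cite{DK}. This extends to non-Noetherian graded
algebras by truncation. If $Q''=\CM\oplus V$ with $V^2=0$, then
$1/P_{Q''}=1-s\sum_n\dim V_n\,q^n$.

(H4) If $Q$ is Noetherian and a graded surjection $Q\to Q'$ has a section which
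is a ring homomorphism, then $P_Q=P^Q_{Q'}P_{Q'}$ \cite{Her}. Here $P^Q_W$ is
the generating series of $\Tor^Q(W,\CM)$.

(H5) Let $Q$ be an Artinian Gorenstein local ring of embedding dimension at
least $2$. By the theorem of Levin and Avramov \cite{LA}, $Q\to Q/\soc Q$ is a
Golod homomorphism. In particular $\Ext_{Q/\soc Q}\to\Ext_Q$ is surjective. If
$Q$ is graded with socle in degree $n$, then
$1/P_Q=1/P_{Q/\soc Q}+s^2q^n$.

\begin{lemma}\label{lem:B}
We have $1/P_{B(Q)}=(1/P_Q-q)/(1-q)$. If a graded homomorphism $Q\to Q'$ induces
an injection on $\Tor$, then so does $B(Q)\to B(Q')$.
\end{lemma}

\begin{proof}
The term of length $p\ge1$ of the bar complex of $B(Q)$ is
$Q_+^{\otimes p}\otimes\CM[t_1,\dots,t_p]$. We use the variables $t_1$ and
$\theta_i=t_{i+1}-t_i$. The $i$th face map multiplies the factors in positions
$i$ and $i+1$, sets $\theta_i=0$, and renumbers the other variables. Given a
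monomial in the $\theta_i$, cut the tensor at each position $i$ where $\theta_i$
occurs. The differential acts on each piece separately. So, if $\mathcal B$ is
the part of positive length of the bar complex of $Q$, the bar complex of $B(Q)$
is naturally isomorphic to
\[
\CM\oplus\bigoplus_{l\ge1}\mathcal B^{\otimes l}\otimes\CM[t_1]\otimes
\bigl(\theta\,\CM[\theta]\bigr)^{\otimes(l-1)}.
\]
The K\"unneth formula gives the second assertion, and also
\[
P_{B(Q)}=1+\sum_{l\ge1}\frac{(P_Q-1)^lq^{l-1}}{(1-q)^l}
=\frac{(1-q)P_Q}{1-qP_Q}.\qedhere
\]
\end{proof}

From now on $G=\bigoplus_m\tI^m/\tI^{m+1}$. The derivations $D$ and $\delta$ act
on $G$. By Theorem \ref{th:powers}, we have
$G_m=\bigoplus_jS_m^{[j]}$ for $m\ge1$, and the kernel of $\delta$ in $G$ is $S$.

\begin{lemma}\label{lem:free}
Let $d\ge2$, and let $(W,W^0)$ be one of the pairs $(A,R)$ and $(G,S)$. Suppose
that $W^0$ is a free module over the polynomial ring $\CM[x,y]$, with a basis
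$1,\zeta_1,\dots,\zeta_l,\omega$, where $\zeta_i\in W^0_+$. Then $W$ is a free
$\CM[x,y]$-module with basis
\begin{equation}\label{eq:basis}
1,\qquad\zeta_i^{[j]}\ \ (j\ge0),\qquad x^{[j]},\ y^{[j]}\ \ (j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $W^p=\ker\delta^{p+1}$. We prove by induction on $p$ that the elements
\eqref{eq:basis} with $j\le p$ generate a module containing $W^{p-1}$, and that
together with $\omega^{[p]}$ they form a basis of $W^p$. For $p=0$ this is the
hypothesis.

For $p\ge1$, the map $\delta^p/p!$ identifies $W^p/W^{p-1}$ with $W^0_+$. This
module is generated by $x,y,\zeta_i,\omega$, with the single relation
$x\cdot y-y\cdot x=0$. So $W^p$ is generated by the basis of $W^{p-1}$ and by
$x^{[p]},y^{[p]},\zeta_i^{[p]},\omega^{[p]}$, with a single relation. Since
$\delta^{p-1}(xy^{[p]}-yx^{[p]})=p!\,\omega$, this relation has the form
\[
xy^{[p]}-yx^{[p]}=p\,\omega^{[p-1]}+\psi,\qquad\psi\in W^{p-2}.
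\]
By induction, the expansion of $\psi$ in the basis of $W^{p-1}$ does not involve
$\omega^{[p-1]}$. The relation therefore just eliminates $\omega^{[p-1]}$, and
this gives both assertions for $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in type $0$]
Suppose first that $d\ge2$. Complete $x,y$ to a basis of $S_1$ by elements
$\zeta_1,\dots,\zeta_{d-2}$. By Proposition \ref{pr:reduction}(i), the elements
$1,\zeta_i,\omega$ generate $S$ over $\CM[x,y]$. They form a basis, because
\eqref{eq:dims} gives
\[
\sum_m\dim S_m\,u^m=\frac{1+(d-2)u+u^2}{(1-u)^2}.
\]
By Lemma \ref{lem:free}, $G$ is free over $\CM[x,y]$ with a basis formed by $1$
and by elements of $G_1$. If $d=1$, the same holds with $x=f$ and $y=f^{[1]}$,
by the basis \eqref{eq:monomials}.

We now grade $G$ by $m$ alone. The pair $x,y$ is a regular sequence in $G_1$,
and $\overline G=G/(x,y)$ vanishes for $m\ge2$. So $\Tor_p^{\overline G}$ is
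concentrated in $m=p$. So is
$\Tor^G_p(\overline G,\CM)=\bigwedge^p\langle x,y\rangle$. The change of rings
spectral sequence shows that $G$ is Koszul. By (H1) and \eqref{eq:Phi},
\[
\frac1{P_A}=1+\frac1{1-q}\sum_{m\ge1}h_m(q)(-s)^m=\frac{\Phi-q}{1-q}.\qedhere
\]
\end{proof}

In the rest of the proof, $\Gamma$ is of type $1$ or $2$. Then $a=1$,
$F^m=I^m$, and $\oR$ has embedding dimension $g+\sigma-2$.

\begin{proposition}\label{pr:curve}
We have $N=1/P_{C'}+s^2q^3$.
\end{proposition}

\begin{proof}
The canonical ring of a curve which is not hyperelliptic, trigonal or a plane
quintic is Koszul \cite{PP}; see also \cite{VF,Pol}. In type $2$ we thus have
$1/P_C=\sum_mh^0(mK)(-sq)^m=N/(1+sq)^2$. We conclude by (H2) and (H5).

In type $1$, the quadrics containing the canonical curve cut out an irreducible
nondegenerate surface of degree $g-2$ in $\PM^{g-1}$, by the Enriques--Babbage
theorem \cite[III.3]{ACGH}. For $g=3$ this surface is $\PM^2$. The general
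linear space $x_1=y_1=0$ meets it in $g-2$ independent points. Choose
coordinates $\zeta_1,\dots,\zeta_{g-2}$ on this space for which they are the
coordinate points. The quadratic relations of $\oC$ then lie in the span of the
$\zeta_i\zeta_j$ with $i\ne j$, and they fill it because $\dim\oC_2=g-2$. So
$C'$ is the fibre product of $g-2$ copies of $\CM[\zeta]/(\zeta^3)$. The
Poincar\'e series of this last ring is $(1+sq)/(1-s^2q^3)$, and we conclude by
(H3).
\end{proof}

In the next proof we lower the order of one elliptic point at a time, as Voight
and Zureick-Brown do for presentations in \cite{VZB}. The ungraded computation
with which it begins is of a familiar kind for Gorenstein rings of socle degree
$3$; compare \cite{CENR}.

\begin{proposition}\label{pr:modular}
Suppose that $g+\sigma\ge4$. Then $\Tor^R\to\Tor^{R/I^3}$ is injective, and
$1/P_R=\Phi$.
\end{proposition}

\begin{proof}
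The image of $\Ext_{R/I^3}$ in $\Ext_R=\Ext_{\hR}$ is a subalgebra containing
$\Ext^1_R$. By Proposition \ref{pr:reduction}(ii), the map $R\to\oR/\soc\oR$
factors through $R/I^3$. By (H5), this subalgebra therefore contains the image
of $\Ext_{\oR}$. By (H2) it is the whole of $\Ext_R$. The first assertion
follows by duality.

Next, (H2), (H3), (H5) and Propositions \ref{pr:reduction}(ii) and
\ref{pr:curve} give
\begin{equation}\label{eq:ungraded}
\frac1{P_R(s,1)}=\frac{N(s,1)-\sigma s}{(1+s)^2}=\Phi(s,1).
\end{equation}
We restore the variable $q$ by induction on $\sigma$, keeping the curve $X$
fixed.

If $\sigma=0$ and $g\ge4$, then $R=C$, and the result follows from (H2), (H5)
and Proposition \ref{pr:curve}. If $\sigma=1$ and $g=3$, then $R$ has four
generators, of degrees $1,1,1,2$. It is Gorenstein of codimension $2$, so it is
a complete intersection. By \eqref{eq:sections} its Hilbert series is
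$(1-q^3)^2/((1-q)^3(1-q^2))$, so both relations have degree $3$. Hence
\[
\frac1{P_R}=\frac{(1-s^2q^3)^2}{(1+sq)^3(1+sq^2)}
=\frac{1+s^3q^4}{(1+sq)^3}-\frac{sq^2}{(1+sq)(1+sq^2)}=\Phi.
\]

In the remaining cases put $e=e_1\ge2$. Let $R'\subset R$ be the ring
\eqref{eq:sections} with $e_1$ replaced by $e-1$. It is the ring of modular
forms of a cocompact group with the same quotient $X$, and the induction
hypothesis applies to it. For $l\ge0$ put
\[
R^{(l)}_n=\{f\in R_n:\ n-(e-1)v_1(f)\le l\}.
\]
This is an increasing multiplicative filtration with $R^{(0)}=R'$. Its graded
ring is $R^\flat=R'\oplus J$, where $J=\bigoplus_{l\ge1}R^{(l)}/R^{(l-1)}$ is an
ideal.

For $l\ge1$, the space $R^{(l)}_n/R^{(l-1)}_n$ is zero unless $n=(e-1)m+l$ with
an integer $m\ge l$. In that case it has dimension $1$. Indeed the divisor
defining $R'_n$ is nonspecial for $n\ge2$, so $v_1$ takes on $R_n$ every integer
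value $m$ with $n/e\le m<n/(e-1)$.

Let $Y,Z$ be variables of degrees $e-1$ and $e$. For $m\ge l\ge0$ and
$n=(e-1)m+l$, send the class of $f\in R_n^{(l)}$ to $c\,Y^{m-l}Z^l$, where $c$
is the coefficient of $(z-z_1)^{m-l}$ in $f$. Send the other components of
$R^\flat$ to zero. This defines a ring homomorphism $R^\flat\to\CM[Y,Z]$ which
maps $J$ isomorphically onto the ideal $(Z)$. Its image contains $Y$, because
the divisor defining $R'_{e-1}$ is $K$ or has degree at least $2g$, and so has
no base point.

Thus both $R^\flat\to R'$ and $R^\flat\to\CM[Y,Z]$ are surjections with ring
sections, and $J$ is isomorphic to the $R^\flat$-module $\CM[Y,Z]$ shifted by
$e$. The ring $R^\flat$ is Noetherian, as it is generated over $R'$ by one
element. Applying (H4) twice, we get
\[
\frac{P_{R^\flat}}{P_{R'}}=1+sP^{R^\flat}_J
=1+\frac{sq^eP_{R^\flat}}{(1+sq^{e-1})(1+sq^e)}.
\]
We divide by $P_{R^\flat}$ and use the telescoping sum
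\[
\sum_{l=2}^e\frac{sq^l}{(1+sq^{l-1})(1+sq^l)}
=\frac{s\,(q^2+\dots+q^e)}{(1+sq)(1+sq^e)}.
\]
With the induction hypothesis, this gives $1/P_{R^\flat}=\Phi$. By (H1),
$P_R\le P_{R^\flat}$. By \eqref{eq:ungraded}, the two series agree at $q=1$,
where the coefficient of each $s^p$ is finite. So they are equal.
\end{proof}

\begin{proposition}\label{pr:cube}
There is an isomorphism of graded algebras $A/\tI^3\simeq B(R/I^3)$ which is the
identity in degree $1$.
\end{proposition}

\begin{proof}
Since $v_i\ge m$ on the homogeneous elements of $\tI^m$, the formula defining
$\rho_i$ extends to $G$, and it is still compatible with products. We define
$\pi:G\to S$ as follows. On $G_{m,m}=S_{m,m}$ it is the identity. For $n>m$ it
sends $\phi\in G_{m,n}$ to the unique element of $S_{m,n}$ with the same images
under all the $\rho_i$, which exists by Proposition \ref{pr:hilbert}(i). By
uniqueness, $\pi$ is a ring homomorphism and is the identity on $S$.

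The map $\phi\mapsto\sum_j\pi(\delta^j\phi)\,t^j/j!$ is then a ring homomorphism
$G\to S[t]$. It preserves the degree, it maps $G_m$ to $S_m[t]$, and it sends
$f^{[j]}$ to $ft^j$ plus terms of lower order in $t$. So it is an isomorphism
$G\simeq B(S)$. Finally, a graded algebra $Q$ with $Q_+^3=0$ is isomorphic to
$\bigoplus_mQ_+^m/Q_+^{m+1}$. Hence
\[
A/\tI^3\simeq G/G_{\ge3}\simeq B(S/S_{\ge3})\simeq B(R/I^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in types $1$ and $2$]
Suppose first that $g+\sigma\ge4$. By Lemma \ref{lem:depth} and Theorem
\ref{th:powers}, the depth filtrations give two spectral sequences
\[
\Tor^{B(R)}\Rightarrow\Tor^A,\qquad\Tor^{B(R/I^3)}\Rightarrow\Tor^{A/\tI^3},
\]
and a morphism from the first to the second. The second degenerates, by
Proposition \ref{pr:cube} and (H1). The morphism is injective on the first page,
by Proposition \ref{pr:modular} and Lemma \ref{lem:B}. By induction on the page,
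all the differentials of the first spectral sequence vanish. So
$P_A=P_{B(R)}=(1-q)/(\Phi-q)$.

There remains the case $g=3$, $\sigma=0$, in which $X$ is a plane quartic and
$R=C$. Here $x,y\in R_1$; we complete them to a basis by an element $\zeta$.
Then $\oR=\CM[\zeta]/(\zeta^4)$ and $\omega\in R_3$. By Proposition
\ref{pr:wronskian}, the elements $1,\zeta,\zeta^2,\omega$ form a basis of $R$
over $\CM[x,y]$. By Lemma \ref{lem:free}, $x,y$ is a regular sequence in $A$,
and $A/(x,y)$ has the basis
\[
1,\quad\zeta^{[j]},\quad(\zeta^2)^{[j]},\quad x^{[j+1]},\quad y^{[j+1]}
\qquad(j\ge0).
\]
By Proposition \ref{pr:cube}, this ring maps onto $B(R/I^3)/(x,y)$, which has
the basis $1$, $\zeta t^j$, $\zeta^2t^j$, $xt^{j+1}$, $yt^{j+1}$. The Hilbert
series agree, so the two rings are isomorphic. The second is the fibre product
of $B(C')$ and of the square zero algebra on the $xt^{j+1}$ and $yt^{j+1}$. By
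(H2), (H3), Lemma \ref{lem:B} and Proposition \ref{pr:curve},
\[
\frac{(1+sq)^2}{P_A}=\frac{(N-s^2q^3)-q-2sq^2}{1-q}
=\frac{N-q(1+sq)^2}{1-q}.
\]
This is the formula of the theorem.
\end{proof}

\begin{corollary}
Let $p\ge1$. For all large $n$, the part of weight $2n$ of
$\Tor_p^{\tM_*}(\CM,\CM)$ has dimension a polynomial in $n$, with leading term
$\epsilon^pn^{p-1}/(p-1)!$.
\end{corollary}

\begin{proof}
We have $P_A=\sum_{l\ge0}(1-\Phi)^l/(1-q)^l$. The coefficient of $s^p$ is
therefore $U(q)/(1-q)^p$, where $U$ is a polynomial with
$U(1)=h_1(1)^p=\epsilon^p$.
\end{proof}

\begin{remark}
The case $p=1$ of this corollary is the corollary of \cite[Theorem 5]{OA}.
\end{remark}

\section{Relations between quasimodular forms}

Let $f_1,\dots,f_\epsilon$ be homogeneous modular forms whose classes form a
basis of $S_1$. Let $\mathcal P$ be the polynomial ring on variables $Y_{i,j}$,
with $1\le i\le\epsilon$ and $j\ge0$, and with the derivation
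$DY_{i,j}=Y_{i,j+1}$. The map $Y_{i,j}\mapsto D^jf_i$ is a minimal presentation
$\mathcal P\to\tM_*$. We denote its kernel by $\mathfrak a$.

\begin{theorem}\label{th:rel}
Let $\Gamma\subset\mathrm{PSL}(2,\RM)$ be discrete and cocompact. Put
$\kappa=g-3$ in type $1$ and $\kappa=0$ otherwise, and let $h_1,h_2$ be the
polynomials of Proposition \ref{pr:hilbert}.

{\rm(i)} The number of minimal generators of weight $2n$ of the ideal
$\mathfrak a$ is the coefficient of $q^n$ in
\[
\mathcal R(q)=\frac12\left(\frac{h_1(q)^2}{(1-q)^2}+\frac{h_1(q^2)}{1-q^2}\right)
-\frac{h_2(q)-\kappa q^3}{1-q}.
\]

{\rm(ii)} The number of minimal generators of weight $2n$ of $\mathfrak a$ as a
differential ideal is the coefficient of $q^n$ in $(1-q)\mathcal R(q)$. For
$n>2\max(a+1,e_1,\dots,e_r)$ it is equal to
\[
\tfrac12\,\epsilon\,\bigl(\epsilon+(-1)^n\bigr).
\]
In particular, $\tM_*$ is finitely generated but not finitely presented as a
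differential algebra.
\end{theorem}

\begin{proof}
Put $V=\tI/\tI^2$ and $U=\mathfrak a/\mathcal P_+\mathfrak a$. The Hilbert
series of $V$ is $V(q)=h_1(q)/(1-q)$. Since $\mathfrak a\subset\mathcal P_+^2$,
we have the usual exact sequence
\[
0\longrightarrow{\textstyle\bigwedge^2}V\longrightarrow\Tor_2^A
\longrightarrow U\longrightarrow0.
\]
The first term has Hilbert series $\frac12(V(q)^2-V(q^2))$. By Theorem
\ref{th:main}, the second has Hilbert series $V(q)^2-\Phi_2/(1-q)$. With
\eqref{eq:Phi}, this proves (i).

Let $w_i$ be the weight of $f_i$. The rule
$\delta Y_{i,j}=j(w_i+j-1)Y_{i,j-1}$ lifts $\delta$ to $\mathcal P$. So $U$ is
an $\mathfrak{sl}_2(\CM)$-module whose weights are all positive. A nonzero
homogeneous vector of $U$ killed by $D$ would generate a submodule of finite
dimension, whose weights would be symmetric about $0$. Hence $D$ is injective on
$U$. The minimal differential generators of $\mathfrak a$ are counted by $U/DU$,
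which thus has Hilbert series
\[
(1-q)\mathcal R(q)=\frac12\left(\frac{h_1(q)^2}{1-q}+\frac{h_1(q^2)}{1+q}\right)
-h_2(q)+\kappa q^3.
\]
In the stated range, $n$ exceeds the degrees of $h_1(q)^2$ and of
$h_2(q)-\kappa q^3$. The coefficient of $q^n$ is then
$\frac12(\epsilon^2+(-1)^n\epsilon)$. It is positive for even $n$, so
$\mathfrak a$ is not finitely generated as a differential ideal. Finite
presentation does not depend on the choice of a finite generating set, and the
last assertion follows.
\end{proof}

\begin{remark}
For the triangle group of signature $(0;2,3,7)$, the ring $\tM_*$ is generated
by the derivatives of one modular form of weight $12$, and
\[
P_{\tM_*}(s,q)=\frac{(1-q)(1+sq^6)(1+sq^7)}{1-q-sq^8}.
\]
Here $(1-q)\mathcal R(q)=q^{16}/(1-q^2)$. So this form satisfies exactly one new
algebraic differential equation in each of the weights $32,36,40,\dots$, and
these equations generate its differential ideal.
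\end{remark}

\end{document}
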